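\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Separating hash families: Short proofs by linear dependence and conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Separating hash families include perfect hash families and frameproof codes as special cases. In 2016 Shangguan and Ge proved a general upper bound on their size and constructed perfect hash families that come close to it. We give simpler proofs of these theorems.

Firstly, we obtain their upper bound from a single linear dependence, with no induction and no deletion of rows or columns. The bound is slightly sharpened and its side condition disappears.

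Secondly, we describe their asymptotically optimal perfect hash families in a way that allows a one-paragraph verification.

Thirdly, let $p_t(N,q)$ be the largest size of a $t$-perfect hash family with $N$ rows and $q$ symbols. We prove $p_t(t,q)>q^2e^{-\gamma_t\sqrt{\log q}}$ for all $t\ge3$, using one sphere over a ring of real algebraic integers. The argument takes about a page. It replaces the systems of solution-free sets in the earlier proofs and gives a better bound for $t\ge4$. For the complementary estimate $p_t(t,q)=o(q^2)$ we rely, as before, on the $(6,3)$-theorem.
\end{abstract}

\section{Introduction}

Stinson, Wei and Chen \cite{SWC} defined separating hash families of general type in order to treat several problems on hashing and fingerprinting together. The definitions are as follows.

\begin{definition}
An $(N;n,q)$-hash family is a list of functions $f_1,\ldots,f_N$ from an $n$-set $X$ to a $q$-set $Y$. A function \emph{separates} disjoint sets $C_1,\ldots,C_t\subseteq X$ if their images are pairwise disjoint. It separates a single set $S\subseteq X$ if it is injective on $S$.
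\end{definition}

\begin{definition}
Let $w_1,\ldots,w_t$ be positive integers. An $(N;n,q)$-hash family is a \emph{separating hash family} $SHF(N;n,q,\{w_1,\ldots,w_t\})$ if any pairwise disjoint subsets of $X$ of sizes $w_1,\ldots,w_t$ are separated by some $f_i$.
\end{definition}

We write $u=w_1+\cdots+w_t$ and $[k]=\{1,\ldots,k\}$. As in \cite{SG}, it is always assumed that $q\ge t\ge2$ and $n\ge u$. The largest possible $n$ is denoted by $C(N,q,\{w_1,\ldots,w_t\})$. Two types have their own names.

\begin{itemize}
\item Type $\{1,w\}$ gives the \emph{$w$-frameproof codes}.
\item Type $\{1,\ldots,1\}$ gives the \emph{$t$-perfect hash families} $PHF(N;n,q,t)$, for which the largest $n$ is denoted by $p_t(N,q)$. A $u$-perfect family is separating for every type with sum $u$.
\end{itemize}

Blackburn, Etzion, Stinson and Zaverucha \cite{BESZ} proved $n\le\gamma q^{\lceil N/(u-1)\rceil}$ with $\gamma$ depending only on the type, and Bazrafshan and Trung \cite{BT} reduced $\gamma$ to $u-1$. Shangguan and Ge \cite{SG} then refined this bound and gave constructions for $N=u-1$ and for $N=u\in\{3,4\}$. We take their bound as the main theorem of \cite{SG}. Since the constructions are equally prominent there, we reprove them too. Statements of \cite{SG} are numbered as in the arXiv version, and none of them is used in our proofs.

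\subsection{Separating hash families}

\begin{theorem}\label{upper}
Write $N\equiv r\pmod{u-1}$ with $1\le r\le u-1$. Every $SHF(N;n,q,\{w_1,\ldots,w_t\})$ satisfies
$$n\le rq^{\lceil N/(u-1)\rceil}+(u-1-r)q^{\lfloor N/(u-1)\rfloor}-(u-2).$$
\end{theorem}

Theorem 1.5 of \cite{SG} is this bound without the term $-(u-2)$, under the extra hypothesis $C(\lfloor N/(u-1)\rfloor,q,\{w_1,\ldots,w_t\})\ge u$. The frameproof case goes back to Blackburn \cite{B}. For general types the only earlier proof we know is that of \cite{SG}. It establishes a Johnson-type recursive inequality by deleting rows and columns, and applies it to $u-1$ successively smaller types. Our proof solves one homogeneous linear system and reads off a forbidden configuration from the signs of the solution.

For $N=u-1$ the bound is asymptotically attained.

\begin{theorem}[{\cite[Theorem 1.7]{SG}}]\label{const}
For all integers $N,q\ge2$ there is a
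$$PHF(N;Nq^{N-1},q^{N-1}+(N-1)q^{N-2},N+1).$$
Hence, for every type, the least $\gamma$ with $C(u-1,q,\{w_1,\ldots,w_t\})\le\gamma q$ for all $q$ is $u-1$.
\end{theorem}

As noted in \cite{SG}, this also settles a conjecture of Alon and Stav \cite{AS} on parent-identifying codes. We keep the family of \cite{SG} and shorten its description and verification.

\subsection{Perfect hash families}

Walker and Colbourn \cite{WC} conjectured that $p_3(3,q)=o(q^2)$. Shangguan and Ge proved $p_t(t,q)=o(q^2)$ for all $t\ge3$, together with the lower bounds
$$p_3(3,q)>q^2e^{-\gamma\sqrt{\log q}},\qquad p_4(4,q)>q^2e^{-\gamma(\log q)^{3/4}}$$
\cite[Theorems 5.7 and 6.5]{SG}. The second bound rests on a set of integers that avoids seven equations at once, taken from Alon, Fischer and Szegedy \cite{AFS}.

Wei, Zhang and Ge \cite{WZG} obtained $p_t(t,q)\ge q^2e^{-O((\log q)^{c_t})}$ for every $t$, with some $c_t<1$. They use coefficients that grow with $q$ on $t$ different scales, link each equation to a convex one through a chain of auxiliary equations, and intersect translates of the resulting solution-free sets. Recently Wei and Ge \cite{WG} used that solution-free-set theorem to determine the exponent of $p_t(N,q)$ for every $N$. We prove the following without any of these tools.

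\begin{theorem}\label{square}
For every $t\ge3$ there is a constant $\gamma_t$ such that
$$p_t(t,q)>q^2e^{-\gamma_t\sqrt{\log q}}\qquad\text{for all }q\ge t.$$
Moreover, $p_t(t,q)=o(q^2)$ as $q\to\infty$.
\end{theorem}

Our contribution here is the lower bound. We claim no simplification of the estimate $o(q^2)$. For $t=3$ it is equivalent to the $(6,3)$-theorem of Ruzsa and Szemer\'edi (see \cite[Sections 5 and 7]{SG}), and we include the short deduction from that theorem for completeness.

\subsection{Organization}

Section 2 fixes notation and proves the one lemma we need. Theorems \ref{upper}, \ref{const} and \ref{square} are proved in Sections 3, 4 and 5 respectively, and each section ends with a remark on the origin of the ideas. Section 6 concludes with an open problem.

\section{Preliminaries}

\subsection{Hash families}

We view a hash family as the $N\times n$ matrix with entry $f_i(x)$ in row $i$ and column $x$. For a set $L$ of rows, $x|_L\in Y^L$ is the restriction of column $x$ to $L$. Two columns \emph{agree on $L$} if these restrictions are equal. We allow $L$ to be empty, in which case $Y^L$ has one element.

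\subsection{Graph theory}

Suppose that no row separates a set $S$ of columns. For each row $i$, choose two distinct members of $S$ with the same entry in that row and join them by an edge labelled $i$. We call the result a \emph{collision graph} of $S$. It is a loopless multigraph on $S$ with $N$ edges, all with different labels.

Two parallel edges count as a cycle of length two. Recall that an acyclic multigraph on $k$ vertices has at most $k-1$ edges, and is connected if it has exactly $k-1$.

The next result is used only for the last sentence of Theorem \ref{square}.

\begin{theorem}[\cite{RS}]\label{63}
A $3$-uniform hypergraph on $v$ vertices in which any three edges cover at least seven vertices has $o(v^2)$ edges.
\end{theorem}

\subsection{Number theory}

Let $R\subseteq\mathbb R$ be the ring generated over $\mathbb Z$ by the square roots of $h$ distinct primes. It is classical that the $2^h$ products of subsets of these roots are linearly independent over $\mathbb Q$; see \cite{Bes}. They therefore form a $\mathbb Z$-basis of $R$, and \emph{coordinates} in $R$ will refer to this basis. It also follows that changing the signs of any of the roots defines an automorphism of $R$.

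\begin{lemma}\label{order}
For every $t$ there are such a ring $R$ and elements $b_1,\ldots,b_t\in R$, with nonnegative coordinates, that have the following property. For any distinct $j_1,\ldots,j_k\in[t]$, some automorphism $\sigma$ of $R$ satisfies $\sigma(b_{j_1})<\cdots<\sigma(b_{j_k})$.
\end{lemma}

\begin{proof}
Take distinct primes $\ell_\pi>(t\cdot t!)^2$, one for each permutation $\pi$ of $[t]$, and let $R$ be generated by their square roots. Put
$$e_\pi=\lfloor\sqrt{\ell_\pi}\rfloor+\sqrt{\ell_\pi},\qquad b_i=\sum_\pi\pi(i)\,e_\pi.$$
Choose $\pi$ with $\pi(j_1)<\cdots<\pi(j_k)$. Let $\sigma$ fix $\sqrt{\ell_\pi}$ and negate all the other roots. Then $\sigma(e_\pi)=e_\pi>t\cdot t!$, while $|\sigma(e_\rho)|<1$ for $\rho\ne\pi$. Thus $\pi(i)>\pi(j)$ implies $\sigma(b_i)-\sigma(b_j)\ge e_\pi-t\cdot t!>0$.
\end{proof}

\section{An upper bound from one linear dependence}

The idea is that too many columns are linearly dependent, and that a dependence splits its support into two classes which show the same patterns on every block of rows.

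\begin{proof}[\textbf{Proof of Theorem \ref{upper}}]
Partition the rows into blocks $L_1,\ldots,L_{u-1}$, of which $r$ have size $\lceil N/(u-1)\rceil$ and the others have size $\lfloor N/(u-1)\rfloor$. Consider the following equations in $n$ real unknowns $\lambda_x$, $x\in X$:
\begin{equation}\label{system}
\sum_{x:\ x|_{L_i}=a}\lambda_x=0\qquad(i\in[u-1],\ a\in Y^{L_i}).
\end{equation}
The equations of each block add up to the same equation $\sum_x\lambda_x=0$. So the rank is at most $\sum_iq^{|L_i|}-(u-2)$, which is the claimed bound. If $n$ is larger, there is a nonzero solution. Put
$$P=\{x:\lambda_x>0\},\qquad Q=\{x:\lambda_x<0\}.$$
A sum in (\ref{system}) has a positive term if and only if it has a negative term. Hence \emph{on every block, each column of $P$ agrees with some column of $Q$, and each column of $Q$ agrees with some column of $P$.}

Choose $x\in P$ and $y\in Q$ that agree on $L_{w_1}$. For each $i<w_1$ choose $x_i\in P$ agreeing with $y$ on $L_i$. For each $i>w_1$ choose $y_i\in Q$ agreeing with $x$ on $L_i$. The sets
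$$A=\{x,x_1,\ldots,x_{w_1-1}\}\subseteq P,\qquad B=\{y,y_{w_1+1},\ldots,y_{u-1}\}\subseteq Q$$
are disjoint, no row separates them, and $|A|\le w_1$, $|B|\le u-w_1$. Since $n\ge u$, there are pairwise disjoint sets $C_1,\ldots,C_t$ of sizes $w_1,\ldots,w_t$ with $A\subseteq C_1$ and $B\subseteq C_2\cup\cdots\cup C_t$. No row separates these sets, a contradiction.
\end{proof}

\begin{remark}
Splitting a dependence by signs is the standard proof of Radon's theorem, and of the theorem of Lindstr\"om and Tverberg on subfamilies with equal unions \cite{L,T}. The blocks are those of \cite{B,SG}, and the inductions in \cite{BT,SG} also produce one agreement for each block. There the successive deletions keep the chosen columns apart. Here the signs make $A$ and $B$ disjoint, and repetitions within $A$ or $B$ are harmless.
\end{remark}

\section{Perfect hash families of strength $t$ with $t-1$ rows}

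In this section the columns are words, and each hash function erases one letter.

\begin{proof}[\textbf{Proof of Theorem \ref{const}}]
Let $X$ consist of the $Nq^{N-1}$ words in $\{0,1,\ldots,q\}^N$ with exactly one zero, and let $f_i$ delete the $i$-th letter. The values of $f_i$ are words of length $N-1$ with at most one zero, and there are $q^{N-1}+(N-1)q^{N-2}$ of these.

Suppose that no row separates a set $S$ of $N+1$ words, and take a collision graph of $S$. The ends of edge $i$ differ in position $i$ and nowhere else. There is no cycle, because a trip around a cycle containing edge $i$ would change the $i$-th letter exactly once. The graph has $N$ edges, so it is connected. Adjacent words have their zero in the same position, since otherwise they would differ in two positions. Thus all words of $S$ have their zero in one position $j$. But the ends of edge $j$ differ in that position, a contradiction.

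For the second assertion, Theorem \ref{upper} shows that $\gamma=u-1$ is admissible. If $u\ge3$, the family above with $N=u-1$ is $u$-perfect, and its ratio of columns to symbols tends to $u-1$. If $u=2$, a single bijection has ratio $1$. So no smaller $\gamma$ is admissible.
\end{proof}

\begin{remark}
Up to renaming columns and symbols, this is the cyclic block matrix of \cite{SG}. The acyclicity argument is the one used for Bondy's theorem \cite{Bo}; it also appears in \cite[Lemma 4.2]{SG}, where it is credited to Blackburn. Applying it once to all of $S$ removes the need to count failing rows in each block and to distinguish cases.
\end{remark}

\section{Perfect hash families of strength $t$ with $t$ rows}

As in \cite{SG}, the columns will be pairs $(y,m)$, and row $i$ will be $y+b_im$ for a \emph{slope} $b_i$. A cycle in a collision graph gives a linear equation in the $m$'s. If the slopes increase along the cycle, the equation makes one $m$ a convex combination of the others, and Behrend's sphere \cite{Be} excludes nontrivial solutions. The difficulty in \cite{SG,WZG} comes from cycles that meet the slopes in another order. With algebraic slopes, we can change the order by conjugation.

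\begin{example}
Take the slopes $0,1,2,\theta$, where $\theta^3-3\theta+1=0$. Up to rotation and reversal they have three cyclic orders, namely $(\theta,0,1,2)$, $(0,\theta,1,2)$ and $(0,1,\theta,2)$. The conjugates of $\theta$ are approximately $-1.88$, $0.35$ and $1.53$, so each order is increasing for one conjugate.
\end{example}

Lemma \ref{order} supplies suitable slopes for every $t$.

\begin{proof}[\textbf{Proof of the lower bound in Theorem \ref{square}}]
Take $R$ and $b_1,\ldots,b_t$ from Lemma \ref{order}, and let $D$ be the size of the basis of $R$. For a positive integer $H$, let $R_H$ be the set of the $H^D$ elements whose coordinates all lie in $\{0,\ldots,H-1\}$. The $b_i$ and the products of basis elements have nonnegative coordinates. Hence there is a positive integer $c$, depending only on $t$, such that
$$a+b_ia'\in R_{cH}\quad\text{and}\quad a^2\in R_{cH^2}\qquad\text{for all }a,a'\in R_H,\ i\in[t].$$

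\emph{The family.} Let $d$ be a positive integer. For $m\in(R_H)^d\subseteq\mathbb R^d$, the squared Euclidean norm $\|m\|^2$ lies in $R_{cdH^2}$. By the pigeonhole principle it is constant on some $M\subseteq(R_H)^d$ with $|M|\ge H^{Dd}/(cdH^2)^D$. Define
$$X=(R_H)^d\times M,\qquad f_i(y,m)=y+b_im\in(R_{cH})^d\qquad(i\in[t]).$$

\emph{Separation.} Suppose that no row separates some $t$ columns. Their collision graph has $t$ vertices and $t$ edges, so it contains a cycle through distinct columns $(y_1,m_1),\ldots,(y_k,m_k)$ with $k\ge2$. Let $j_s$ be the label of the edge from the $s$-th column to the next, and put $\beta_s=b_{j_s}$. With indices modulo $k$,
\begin{equation}\label{edge}
y_s+\beta_sm_s=y_{s+1}+\beta_sm_{s+1}\qquad(s=1,\ldots,k).
\end{equation}
Adding these equations gives $\sum_{s=1}^k(\beta_s-\beta_{s-1})m_s=0$. The coefficients sum to zero, so
$$\sum_{s=2}^k(\beta_s-\beta_{s-1})(m_s-m_1)=0.$$
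Since $\|m_s\|=\|m_1\|$, we have $\langle m_s-m_1,-2m_1\rangle=\|m_s-m_1\|^2$. Taking the inner product with $-2m_1$ therefore yields
$$\sum_{s=2}^k(\beta_s-\beta_{s-1})\,\|m_s-m_1\|^2=0.$$
This is an identity in $R$. The labels $j_s$ are distinct, so Lemma \ref{order} gives an automorphism $\sigma$ with $\sigma(\beta_1)<\cdots<\sigma(\beta_k)$. Applying it, entrywise on vectors, we get
$$\sum_{s=2}^k\bigl(\sigma(\beta_s)-\sigma(\beta_{s-1})\bigr)\,\|\sigma(m_s-m_1)\|^2=0.$$
All coefficients are now positive, so $\sigma(m_2-m_1)=0$. Thus $m_2=m_1$, and (\ref{edge}) gives $y_2=y_1$. This contradiction shows that the family is $t$-perfect.

\emph{Size.} For large $q$, set $d=\lceil\sqrt{\log q}\,\rceil$ and $H=\lfloor q^{1/(Dd)}/c\rfloor$. The alphabet has $(cH)^{Dd}\le q$ symbols. Also $H\ge q^{1/(Dd)}/(2c)$ and $H^{2D}\le q^{2/d}$. Therefore
$$p_t(t,q)\ge|X|\ge\frac{H^{2Dd}}{(cdH^2)^D}\ge\frac{q^2}{(2c)^{2Dd}(cd)^Dq^{2/d}}=q^2e^{-O_t(\sqrt{\log q})}.$$
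Enlarging $\gamma_t$ covers the finitely many remaining values of $q$.
\end{proof}

\begin{proof}[\textbf{Proof of the upper bound in Theorem \ref{square}}]
Start with a $PHF(t;n,q,t)$. As long as some column is the only remaining one with a given symbol in a given row, delete it. Each pair of a row and a symbol causes at most one deletion, so the set $X^*$ of surviving columns has size at least $n-tq$.

For $k\in\{2,3\}$, any $k$ columns of $X^*$ are separated by one of any $k$ given rows. Otherwise, let $x$ be one of these columns, and for each of the other $t-k$ rows add a column different from $x$ that agrees with $x$ there. This gives at most $t$ columns that no row separates, which is impossible as $n\ge t$.

Consider the triples $\{(i,f_i(x)):i\in[3]\}$, $x\in X^*$, on the vertex set $[3]\times Y$. They are distinct by the case $k=2$. Given three columns of $X^*$, one of the first three rows shows three different symbols, by the case $k=3$. The other two rows contribute at least four vertices. If not, one of them would be constant on the three columns and the other would repeat a symbol, contrary to the case $k=2$. So any three triples cover at least seven vertices, and Theorem \ref{63} gives $|X^*|=o(q^2)$.
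\end{proof}

\begin{remark}
Rows of the form $y+b_im$ go back to \cite{RS}, the cycle equation is that of \cite[Lemma 6.2]{SG}, and the use of spheres for convex equations is due to Behrend \cite{Be} and Ruzsa \cite{Ru}. The papers \cite{Ru,AFS,WZG} pass from nonconvex equations to convex ones by reducing the coefficients modulo suitable integers. The new step here is to use conjugation for this purpose. An automorphism sends a sphere to a sphere, so one set $M$ handles all cycles, and the slopes do not depend on $q$. Counting the edges of the collision graph replaces the induction in \cite[Lemma 6.1]{SG}. The proof of the upper bound condenses \cite[Lemmas 5.1--5.3]{SG}.
\end{remark}

\section{Concluding remarks}

Two observations account for the simplifications in this paper. The signs of a linear dependence provide two disjoint sets of columns that cannot be separated, which makes the recursive inequality of \cite{SG} unnecessary for Theorem \ref{upper}. Conjugation makes every cycle equation convex, so the classical construction for $t=3$ works for all $t$.

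We have not tried to optimize $\gamma_t$. Our ring has rank $2^{t!}$, and any ring of real algebraic integers with the ordering property of Lemma \ref{order} has at least $t!$ automorphisms, hence rank at least $t!$. This leads to a question.

\medskip
\noindent\textbf{Open Problem.} Does Theorem \ref{square} hold with $\gamma_t$ bounded by a polynomial in $t$?

\begin{thebibliography}{99}

\bibitem{AFS} N. Alon, E. Fischer and M. Szegedy, Parent-identifying codes, \emph{J. Combin. Theory Ser. A} 95 (2001), 349--359.

\bibitem{AS} N. Alon and U. Stav, New bounds on parent-identifying codes: the case of multiple parents, \emph{Combin. Probab. Comput.} 13 (2004), 795--807.

\bibitem{BT} M. Bazrafshan and Tran van Trung, Bounds for separating hash families, \emph{J. Combin. Theory Ser. A} 118 (2011), 1129--1135.

\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

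\bibitem{Bes} A. S. Besicovitch, On the linear independence of fractional powers of integers, \emph{J. London Math. Soc.} 15 (1940), 3--6.

\bibitem{B} S. R. Blackburn, Frameproof codes, \emph{SIAM J. Discrete Math.} 16 (2003), 499--510.

\bibitem{BESZ} S. R. Blackburn, T. Etzion, D. R. Stinson and G. M. Zaverucha, A bound on the size of separating hash families, \emph{J. Combin. Theory Ser. A} 115 (2008), 1246--1256.

\bibitem{Bo} J. A. Bondy, Induced subsets, \emph{J. Combin. Theory Ser. B} 12 (1972), 201--202.

\bibitem{L} B. Lindstr\"om, A theorem on families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 274--277.

\bibitem{Ru} I. Z. Ruzsa, Solving a linear equation in a set of integers I, \emph{Acta Arith.} 65 (1993), 259--282.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics (Keszthely, 1976), Vol. II}, North-Holland, 1978, 939--945.

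\bibitem{SG} C. Shangguan and G. Ge, Separating hash families: A Johnson-type bound and new constructions, \emph{SIAM J. Discrete Math.} 30 (2016), 2243--2264; arXiv:1601.04807.

\bibitem{SWC} D. R. Stinson, R. Wei and K. Chen, On generalized separating hash families, \emph{J. Combin. Theory Ser. A} 115 (2008), 105--120.

\bibitem{T} H. Tverberg, On equal unions of sets, in \emph{Studies in Pure Mathematics}, Academic Press, 1971, 249--250.

\bibitem{WC} R. A. Walker II and C. J. Colbourn, Perfect hash families: constructions and existence, \emph{J. Math. Cryptol.} 1 (2007), 125--150.

\bibitem{WG} X. Wei and G. Ge, Separating hash families with large universe II, arXiv:2610.41353.

\bibitem{WZG} X. Wei, X. Zhang and G. Ge, Separating hash families with large universe, arXiv:2310.19440.

\end{thebibliography}

\end{document}
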